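\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{\Large\textbf{The maximal Higgs mass in supersymmetric singlet
models with arbitrary Kaluza-Klein towers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In supersymmetric models with a coupling $\lambda\,SH_1\cdot H_2$ and an
extra dimension at the TeV, Delgado and Quir\'os found that perturbative
unification allows a lightest Higgs mass $M_H\lesssim165$ GeV. We ask how
far this limit can be raised. For the Yukawa sector we derive a bound on
$\lambda$ which holds for arbitrary Kaluza-Klein masses and couplings, with
exact thresholds and all self-energy insertions resummed. It is sharp
through two loops, and is saturated by fields localized on a boundary. In
the five-dimensional unifying model, boundary kinetic terms provide this
localization, while the gauge Kaluza-Klein modes slow down the running.
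We show at one loop that $\lambda(1\ \mathrm{TeV})=1.85$, i.e.\ a
tree-level mass $M_H\simeq320$ GeV, then stays perturbative up to the
unification scale. This is above the four-dimensional limit for the same
cutoff. At the same order no singlet tower gives more than $380$ GeV in
this model.
\end{abstract}
\newpage

\noindent
Two properties make the minimal supersymmetric standard model (MSSM)
predictive: its gauge couplings meet at $M_U^{4D}\simeq2\times10^{16}$ GeV,
and they fix the Higgs quartic coupling. Adding a gauge singlet (NMSSM) with
\begin{equation}
\label{superp}
W=\lambda\,SH_1\cdot H_2
\end{equation}
preserves the first property and relaxes the second. At tree level
\begin{equation}
\label{tree4}
M_H^2\leq M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta\ ,\qquad
v=174\ \mathrm{GeV}\ ,
\end{equation}
so that the question is how large $\lambda$ can be. In four dimensions (4D),
perturbativity up to $M_U^{4D}$ gives $M_H\lesssim140$ GeV~\cite{old}, or
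$155$ GeV with extra complete $SU(5)$ multiplets~\cite{matter}. Now that
$M_H\simeq125$ GeV is known, the same question decides for which
$\tan\beta$ this mass can be obtained without heavy stops.

Delgado and Quir\'os~\cite{dq} placed the singlet in the bulk of a fifth
dimension, in a model where power-law running~\cite{ddg} unifies the gauge
couplings at about thirty times the compactification scale $M_c=1/R$. They
obtained $165$ GeV, and estimated $208$ GeV for a variant with more bulk
matter. Larger values were found later. Tobe and Wells~\cite{tw} computed
the 4D bound as a function of the cutoff $\Lambda$ and found, e.g., $350$ GeV
for $\Lambda=37$ TeV. Birkedal, Chacko and Nomura~\cite{bcn} reached this 4D
low-cutoff bound, with $M_H$ up to about $300$ GeV, in warped models whose
Higgs sector may become strongly coupled far below the unification scale, as
it does in Refs.~\cite{fat}. When perturbativity is required up to the
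unification of all three gauge couplings, the largest value we know of from
the coupling (\ref{superp}) is $250$--$260$ GeV, obtained with an additional
$SU(2)$ gauge group~\cite{bdkt2}. These are all results for particular
models. They leave open what can be gained by changing the number of extra
dimensions, their geometry or the profiles of the fields.

In this Letter we will address that question. We will first extend
(\ref{tree4}) to an arbitrary tower of singlets. We will then bound the
running Yukawa coupling for arbitrary Kaluza-Klein (KK) towers of all three
fields. The bound shows that, at fixed cutoff, chiral KK modes do not help:
the best choice is to localize the fields. Finally we will make this choice
in the model of Ref.~\cite{dq}, without changing its field content. The
allowed $\lambda$ is doubled, and because of the gauge KK modes it exceeds
the 4D value for the same cutoff, on which the results of
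Refs.~\cite{tw,bcn} are based.

We describe the extra dimensions through their 4D mass eigenstates. There are
three sets of chiral superfields $X_i^I$, $i=1,2,3$, with the quantum numbers
of $H_1$, $H_2$ and $S$. The index $I$ runs over zero modes, boundary fields
and KK modes, and
\begin{equation}
\label{general}
W=\sum_iX_i^c\,M_i\,X_i+Y_{IJK}\,X_1^IX_2^JX_3^K\ .
\end{equation}
The Dirac partners $X_i^c$ appear only in the mass terms, as happens for the
odd components of hypermultiplets when the Yukawa couplings sit at orbifold
fixed points. Otherwise $M_i$ and $Y$ are arbitrary. This covers any number
of dimensions, warping, bulk masses, boundary kinetic terms and couplings on
several boundaries. The towers may be truncated at any level, and the bounds
will not depend on it.

Let us start at tree level. We keep only the zero modes of the doublets,
which is exact if they live on a boundary. The singlets $S_k$ have Dirac
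masses $m_k$ and couplings $\lambda_kS_kH_1\cdot H_2$. A Higgsino mass,
self-couplings of the $S_k$ and the associated soft terms are allowed, and we
take all parameters and vacuum values real. If the soft squared mass matrix
of the scalars $S_k^c$ is bounded above by $\widetilde m^2$, then
\begin{equation}
\label{tree}
M_H^2\leq M_Z^2\cos^22\beta+\lambda_{\rm eff}^2(\widetilde m)\,v^2\sin^22\beta\ ,
\qquad
\lambda_{\rm eff}^2(Q)=\sum_k\frac{\lambda_k^2\,Q^2}{Q^2+m_k^2}\ .
\end{equation}
For a single Dirac pair this is the non-decoupling term of Ref.~\cite{dirac}.

To prove (\ref{tree}), move away from the vacuum along the line
$H_{1,2}\to(1+\xi)H_{1,2}$, $S_k^c\to S_k^c+\xi\sigma_k$. Let
$\Omega=\langle H_1\cdot H_2\rangle$, so that $4\Omega^2=v^4\sin^22\beta$. The
$F$-term of $S_k$ becomes $F_k+\lambda_k\Omega(2\xi+\xi^2)+m_k\sigma_k\xi$. The
$D$-term potential becomes $(1+\xi)^4V_D$, with $4V_D=M_Z^2v^2\cos^22\beta$,
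and the other terms containing doublets become $(1+\xi)^2V_2$. Stationarity
for $\sigma=0$ gives $4\Omega\sum_k\lambda_kF_k+2V_2+4V_D=0$, and therefore
$$
\frac{d^2V}{d\xi^2}\bigg|_{\xi=0}\leq
8V_D+2\sum_k\left[(2\lambda_k\Omega+m_k\sigma_k)^2
+\widetilde m^2\sigma_k^2\right]\ .
$$
For $\sigma_k=-2\lambda_k\Omega\,m_k/(m_k^2+\widetilde m^2)$ the right-hand side
equals $8V_D+8\Omega^2\lambda_{\rm eff}^2(\widetilde m)$. The lowest CP-even
eigenvalue is at most this quantity divided by
$2(v^2+\sum_k\sigma_k^2)\geq2v^2$, which gives (\ref{tree}).

For a singlet with a flat profile on $S^1/\mathbb Z_2$ one has $m_k=k/R$ and
$\lambda_{k}^2=2\lambda_0^2$ for $k\geq1$, so that
$\lambda_{\rm eff}^2=\lambda_0^2\,\pi QR\coth\pi QR$. The tower thus adds 20\% to
the singlet contribution already for $\widetilde m=M_c/4$. A kinetic term
$r\int d^4\theta\,S^\dagger S$ on the boundary~\cite{bkt} adds $rQ^2$ to the
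inverse boundary-to-boundary propagator $Q\tanh\pi QR$, and gives
\begin{equation}
\label{bkt}
\lambda_{\rm eff}^2(Q)=\lambda_0^2\,\frac{r+\pi R}{r+Q^{-1}\tanh\pi QR}
\leq\lambda_0^2\left(1+\frac{\pi R}{r}\right)\ .
\end{equation}
For $r\gg\pi R$ the singlet behaves as a boundary field at all scales.

We now turn to the running, with the gauge couplings switched off for the
moment. At one loop, with step-function thresholds, it is well known that
extra chiral fields only add positive terms to $\beta_\lambda$~\cite{old}. This
does not settle the present problem, since the two-loop terms are negative
and are enhanced by the KK multiplicity~\cite{dq}. We will use instead the
Schwinger-Dyson equations and spectral positivity.\footnote{Both are familiar
tools in the 4D Wess-Zumino model~\cite{sd,kl}. Two-loop equations for a
particular flat compactification of the MSSM can be found in
Ref.~\cite{twoloop}.}

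Write the full propagator matrices $\langle X_iX_i^\dagger\rangle$ of the
supersymmetric theory, at Euclidean momentum $Q$, as $G_i=Z_i^{-1}/Q^2$. The
Dyson equation and the K\"all\'en-Lehmann representation read
\begin{equation}
\label{KL}
Z_i=1+\frac{M_i^\dagger M_i}{Q^2}+\Sigma_i(Q^2)\ ,\qquad
Z_i^{-1}=\int d\rho_i(s)\,\frac{Q^2}{Q^2+s}\ ,
\end{equation}
where the $d\rho_i$ are positive semidefinite matrices. For any three fixed
directions $e_i$ in field space we define the running coupling
\begin{equation}
\label{adef}
a(Q)=\frac{|Y_{IJK}\,e_1^Ie_2^Je_3^K|^2}{16\pi^2\,z_1z_2z_3}\ ,\qquad
z_i=e_i^\dagger Z_ie_i\equiv e^{-\phi_i}\ .
\end{equation}
Along the zero modes $16\pi^2a$ is the usual $\lambda^2(Q)$. If we take instead
$e_3^k=\lambda_k\widetilde m^2/(\widetilde m^2+m_k^2)$, then
$16\pi^2a(\widetilde m)$ reduces at tree level to
$\lambda_{\rm eff}^2(\widetilde m)$. A bound on $a$ therefore controls
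(\ref{tree}) in both cases. A prime will denote $d/d\tau$, with
$\tau=\log Q^2$. By (\ref{KL}), $Z_i$ is non-increasing and $Q^2Z_i$ is
non-decreasing, so
\begin{equation}
\label{slope}
0\leq\phi_i'\leq1\ .
\end{equation}
Hence $a$ grows with $Q$, and perturbativity up to $\Lambda$ is the condition
$a(\Lambda)\leq a_*$.

Chiral and antichiral vertices alternate in every supergraph, so there is no
two-loop skeleton contribution to $\Sigma_i$. The first skeleton is the
bubble of two full propagators,
\begin{equation}
\label{bubble}
\Pi_1(Q^2)=n_1\int\frac{d^4p}{(2\pi)^4}\,
\big\langle G_2(p),G_3(p+Q)\big\rangle\ ,\qquad
\langle G_2,G_3\rangle\equiv y_{JK}\,y^*_{LM}\,G_2^{JL}G_3^{KM}\ ,
\end{equation}
for $e_1^\dagger\Sigma_1e_1$, where $y_{JK}=Y_{IJK}e_1^I$, and similarly for
$i=2,3$. The group factors are $n_i=(1,1,2)$ for $(H_1,H_2,S)$, but we will
keep them general.

Our assumptions are (\ref{KL}) and that, for $Q\leq\Lambda$, the remaining
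contributions reduce the slope of the bubble by at most a fraction
$\eta(Q)\in[0,1]$:
\begin{equation}
\label{eta}
-(e_i^\dagger\Sigma_ie_i)'\geq-(1-\eta)\,\Pi_i'\ .
\end{equation}
One has $\eta=0$ through two loops, and to all orders in self-energy
insertions. Only skeletons with three or more loops, and operators suppressed
by the cutoff, contribute to $\eta$. Further cubic couplings, such as $S^3$ or
the top Yukawa coupling, add bubbles of the same sign and preserve
(\ref{eta}).

The result is stated in terms of the constants
$$
b=\sum_in_i\ ,\qquad \bar n=\frac1b\sum_in_i^2\ ,\qquad c=b-\bar n\ ,\qquad
d_i=\bar n-n_i\ ,\qquad d=\max_id_i\ .
$$
\emph{If $a(\Lambda)\leq a_*<1/(\bar n+d)$, then for all $M_i$, $Y$, $e_i$ and
all $\mu<\Lambda$,}
\begin{equation}
\label{main}
\frac1{a(\mu)}+\Delta(\mu)\ \geq\ \frac1{a_*}
+b\int_{\mu^2}^{\Lambda^2}\frac{dQ^2}{Q^2}\,(1-\eta)
-c\,\log\frac{a_*}{a(\mu)}\ ,
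\end{equation}
\emph{where $\Delta$ is the bounded threshold term defined in (\ref{Delta})
below.} For the coupling (\ref{superp}) one has $b=4$ and $c=5/2$, and the
condition is $a_*<1/2$.

The proof has two steps. The first removes the KK data. Inserting (\ref{KL})
in (\ref{bubble}) and introducing a Feynman parameter,
$$
-\Pi_1'=\frac{n_1}{16\pi^2}\int_0^1dx\int
\frac{\langle d\rho_2(s_2),d\rho_3(s_3)\rangle}{1+u_2+u_3}\ ,\qquad
u_2=\frac{s_2}{(1-x)Q^2}\ ,\quad u_3=\frac{s_3}{xQ^2}\ .
$$
The bracket is non-negative on positive semidefinite matrices, and
$1+u_2+u_3\leq(1+u_2)(1+u_3)$. After this replacement the spectral integrals
rebuild $Z_2^{-1}$ and $Z_3^{-1}$. The Cauchy-Schwarz inequality gives
$Z_i^{-1}\geq e_ie_i^\dagger/z_i$ as matrices, so
$$
-\Pi_1'\geq\frac{n_1\,|Y_{IJK}\,e_1^Ie_2^Je_3^K|^2}{16\pi^2}
\int_0^1\frac{dx}{z_2\big((1-x)Q^2\big)\,z_3\big(xQ^2\big)}\ .
$$
Define
\begin{equation}
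\label{pdef}
p_i(\tau)=\phi_i(\tau)-\int_0^1dx\,\phi_i(\tau+\log x)
=\int_0^1dx\,\phi_i'(\tau+\log x)\ .
\end{equation}
Then $p_i'=\phi_i'-p_i$, and $0\leq p_i\leq1$ by (\ref{slope}). By Jensen's
inequality the $x$ integral in the bound on $-\Pi_1'$ is at least
$e^{-p_2-p_3}/(z_2z_3)$. The mass term in (\ref{KL}) only increases $-z_1'$.
With $P=\sum_ip_i$, Eq.~(\ref{eta}) thus gives, for each $i$,
$\phi_i'\geq(1-\eta)\,n_i\,a\,e^{-(P-p_i)}$, and so
\begin{equation}
\label{eps}
\phi_i'=(1-\eta)\,n_i\,a\,(1-P+p_i)+\epsilon_i\ ,\qquad\epsilon_i\geq0\ .
\end{equation}
The whole effect of the extra dimensions is now contained in the three
non-negative functions $\epsilon_i$.

The second step shows that no choice of the $\epsilon_i$ helps. Let
$\epsilon=\sum_i\epsilon_i$, $q=\sum_id_ip_i$ and $q_+=\max(q,0)$. We sum
(\ref{eps}) over $i$, using $\sum_i\phi_i'=(\log a)'$ and
$\sum_in_i(P-p_i)=cP+q\geq0$:
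\begin{equation}
\label{step1}
-\left(\frac1a\right)'\geq b\,(1-\eta)-cP-q_++\frac\epsilon a\ .
\end{equation}
Here $P=(\log a)'-P'$. To treat $q_+$ we sum (\ref{eps}) with weights $d_i$.
Since $\sum_id_in_i=0$ and $n_i=\bar n-d_i$,
$$
q'+q=\sum_id_i\epsilon_i+(1-\eta)\,a\Big(\bar n\,q-\sum_id_i^2p_i\Big)
\leq d\,\epsilon+\bar n\,a_*\,q_+\ .
$$
With $\kappa=1/(1-\bar na_*)$ this implies $q_+\leq\kappa\,(d\,\epsilon-q_+')$
where $q>0$. The same inequality holds almost everywhere on the set
$q\leq0$, where $q_+=q_+'=0$. We define
\begin{equation}
\label{Delta}
\Delta=cP+\kappa\,q_+\geq0
\end{equation}
and substitute in (\ref{step1}), which becomes
\begin{equation}
\label{mono}
-\left(\frac1a-c\log a+\Delta\right)'\geq
b\,(1-\eta)+\left(\frac1a-\kappa d\right)\epsilon\ .
\end{equation}
The last term is non-negative because $a\leq a_*<1/(\bar n+d)$. Integrating
from $\mu$ to $\Lambda$, and using $\Delta(\Lambda)\geq0$ and the fact that
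$1/a-c\log a$ decreases with $a$, we obtain (\ref{main}).

The coefficients $b$ and $c$ cannot be improved. In the theory with only the
three zero modes, $p_i=n_ia+O(a^2)$ and $\Delta=bc\,a+O(a^2)$. Equality in
(\ref{mono}) with $\epsilon=\eta=0$ then reads
$$
a'=b\,a^2-bc\,a^3+O(a^4)\ .
$$
For $\lambda$ this is $4a^2-10a^3$. For the top Yukawa coupling, where
$n_i=(3,1,2)$, it is $6a^2-22a^3$. These are the known 4D two-loop
$\beta$-functions, Eqs.~(16) and (17) of Ref.~\cite{tw}. Localized fields
therefore saturate the bound through two loops.

For numerical values we adopt the criterion of Ref.~\cite{tw},
$\lambda\leq5.1$, or $a_*=0.165$. It is stricter than those of
Refs.~\cite{dq,bcn}. As in Ref.~\cite{tw} we evaluate $\lambda$ at the
supersymmetry breaking scale, here $\mu_0=1$ TeV. If the KK modes are much
heavier than $\mu_0$ we have $\Delta(\mu_0)\simeq10a$, and (\ref{main}) with
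$\eta=0$ gives
\begin{equation}
\label{numbers}
\lambda(\mu_0)\lesssim2.40\ ,\quad2.00\ ,\quad0.81\qquad\mbox{for}\qquad
\Lambda=24\ \mathrm{TeV}\ ,\quad120\ \mathrm{TeV}\ ,\quad M_U^{4D}\ .
\end{equation}
With no assumption on the KK masses, $p_i\leq1$ gives $\Delta<9$, and hence
$\lambda_{\rm eff}(\mu_0)\leq2.25$ for $\Lambda=120$ TeV. To indicate the size of
the neglected terms, an $\eta$ as large as the whole 4D three-loop correction,
about $15a^2$~\cite{tw}, would change the middle entry of (\ref{numbers}) by
about 3\%. A factor of two in $\Lambda$ changes it by about 7\%.

The Higgs masses quoted in Ref.~\cite{dq} correspond to $\lambda\simeq0.9$ with
a cutoff near $120$ TeV, less than half the value allowed by
(\ref{numbers}). We now restore the gauge and top couplings and show that
most of this gap can be closed in the same model. Its bulk contains the gauge
fields, the singlet, the right-handed quarks and leptons, and a pair of
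zero-hypercharge triplets. The Higgs doublets and the left-handed quarks and
leptons live on the boundary. We take $M_c=4$ TeV and use the one-loop scheme
of Ref.~\cite{dq}. With
$$
N=8\pi^2\ ,\qquad t=\log(\mu/\mu_0)\ ,\qquad w=\max(1,\mu/M_c)\ ,
$$
the gauge couplings obey
\begin{equation}
\label{gauge}
N\,\frac{dg_i^{-2}}{dt}=3-\tilde b_i\,w\ ,\qquad
\tilde b_i=\left(\tfrac{48}5,\,4,\,0\right)\ .
\end{equation}
Our inputs at $\mu_0$ are the Standard Model values $N/g_i^2=(362,194,70.5)$
and $h_t^2\sin^2\beta=0.73$. At $M_U=30M_c$, i.e.\ at $t=T=\log120$, they give
$N/g_i^2=(85,87,85)$.

The Yukawa loops which renormalize the singlet and the right-handed top
$U_3$ contain only boundary fields. Their logarithmic divergences are
boundary kinetic terms, whose coefficients $r_S$ and $r_U$ are therefore
parameters of the model. They were not included in Ref.~\cite{dq}, and an
absolute bound must be maximized over them. Guided by (\ref{bkt}) and
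(\ref{mono}), we take $r_S,r_U\gg\pi R$. Both fields are still bulk
hypermultiplets, so the orbifold selection rule of Ref.~\cite{dq} is
respected, and unification is preserved.\footnote{For $r_U\to\infty$ the KK
masses of $U_3$ move from $kM_c$ to $(k-\frac12)M_c$. This lowers $N/g_i^2(M_U)$
by $(\frac45,0,\frac12)\,\ell$, where
$\ell=2\sum_{k\leq30}\log[k/(k-\frac12)]\simeq\log30\pi$. Lowering the lightest
triplet pair from $M_c$ to $e^{-5\ell/32}M_c\simeq M_c/2$ adds
$(0,\frac58,0)\,\ell$. The sum is $\frac{\ell}{32}(\frac{33}5,1,-3)$, proportional to
the MSSM coefficients, plus a universal term. It only decreases $M_U/M_c$ by
$0.14$ and increases the $g_i^2$ by about 3\%. Both effects favour a larger
$\lambda$, and we neglect them.} Their zero modes now couple as boundary
fields, so only the gauge loops carry the factor $w$:
\begin{align}
N\,\frac{d\log\lambda^2}{dt}&=4\lambda^2+3h_t^2-wA\ ,&
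A&=3g_2^2+\tfrac35g_1^2\ ,\nonumber\\
N\,\frac{d\log h_t^2}{dt}&=\lambda^2+6h_t^2-wB\ ,&
B&=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2\ .
\label{RGE}
\end{align}
That gauge KK modes drive Yukawa couplings down was pointed out in
Ref.~\cite{ddg}. Here they act with no power-law Yukawa term against them.
The first equation integrates to
\begin{equation}
\label{sol}
\lambda^2(t)=\frac{E(t)}{\lambda^{-2}(0)-\frac4N\int_0^tE}\ ,\qquad
E(t)=\exp\int_0^t\frac{3h_t^2-wA}{N}\ ,
\end{equation}
so an upper bound on the function $E$ gives an upper bound on $\lambda$.

\emph{For $\tan\beta=1$ and $\lambda(\mu_0)=1.85$, the solution of (\ref{RGE})
satisfies $\lambda<4.9$ and $h_t^2<2.1$ up to $M_U$.} To see this we first bound
the gauge terms. Eq.~(\ref{gauge}) and $\log w\leq1.31+w/10$ give
$N/g_1^2\leq362$, $N/g_2^2\leq\min(194,\,201-3.7w)$ and $N/g_3^2\leq85$. The
Cauchy-Schwarz inequality gives $1/A\leq0.27/g_2^2+1/(60g_1^2)$. Hence
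$$
\frac AN\geq\frac1{61-w}\ ,\qquad B\geq6.3\qquad(0\leq t\leq T)\ .
$$
Initially $h_t^2=1.46$. As long as $h_t^2\leq2.1$ we have $3h_t^2/N<0.08$, and so
\begin{equation}
\label{Ehat}
E\leq\widehat E=
\begin{cases}
e^{(0.08-1/60)\,t}\ ,&\mu\leq M_c\ ,\\[2pt]
4^{\,0.08-1/60}\;w^{0.08}\,(61-w)/60\ ,&\mu\geq M_c\ .
\end{cases}
\end{equation}
This function satisfies $\widehat E\leq1.16$ and $\widehat E(T)\leq0.741$. Its
integrals over the two ranges are elementary and equal $1.449$ and $3.692$.

Let $\widehat\lambda$ be given by (\ref{sol}) with $E\to\widehat E$. The
denominator stays above $0.031$, so $\widehat\lambda^2(T)<24$. Moreover
$$
\frac{d\log\widehat\lambda^2}{dt}=\frac{4\widehat\lambda^2}N+0.08-\frac w{61-w}
$$
is positive whenever $\widehat\lambda^2\geq20$, so $\widehat\lambda^2$ cannot have
reached $24$ earlier. From $\widehat E\leq1.16$ we also get
$\widehat\lambda^2\leq5.0$, $8.5$ and $11.2$ for $\mu\leq M_c$, $4M_c$ and $7M_c$
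respectively (in the first range $\widehat E\leq1.092$).

It remains to check the assumption on $h_t$. By the values just obtained,
$\lambda^2+6h_t^2-wB$ is at most $11.3$ for $\mu\leq M_c$, at most $21.1-6.3w$ for
$1\leq w\leq4$, and negative for $w\geq4$. Therefore
$$
\log\frac{h_t^2}{1.46}\leq\frac1N\left[11.3\log4
+\int_1^{3.35}(21.1-6.3w)\,\frac{dw}w\right]<0.335\ ,
$$
that is, $h_t^2<2.05$. Thus $h_t^2$ can never reach $2.1$, and all the
inequalities hold up to $M_U$.

The tree-level bound (\ref{tree4}) is saturated when the singlet scalar and
the second doublet are heavy and the singlet-doublet mixing
vanishes~\cite{bdkt2}. The model therefore reaches
\begin{equation}
\label{result}
M_H=1.85\,v\simeq320\ \mathrm{GeV}\ .
\end{equation}
If all other scalars lie at $\mu_0$, the Standard Model running of the quartic
coupling adds $3\log(\mu_0/M_H)/(Nv^2)$ to $M_H^{-2}$, and lowers this value to
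about $300$ GeV. Finite threshold corrections depend on the soft spectrum and
are not included.

The 4D NMSSM cannot reach (\ref{result}) with the same inputs, cutoff,
criterion and loop order. It is described by (\ref{gauge}) and (\ref{RGE})
with $w=1$. Then $A\leq1.40$ and $B\leq7.5$, so $h_t$ increases and
$E\geq e^{0.0377\,t}$. Eq.~(\ref{sol}) and $\lambda(T)\leq5.1$ require
$$
\lambda^{-2}(\mu_0)\geq\frac{1.197}{5.1^2}+\frac4N\times5.24\ ,\qquad
\mbox{i.e.}\qquad\lambda(\mu_0)<1.80\ .
$$
Both estimates are conservative, so the true gain is larger than the
difference between $1.85$ and $1.80$. Its size depends on the
scheme-dependent coefficient of the power-law term. Its sign requires only
$w>1$ above $M_c$.

We can also limit what any other singlet tower, or any other localization of
the right-handed top, could achieve with this gauge sector. At one loop the
additional Yukawa terms are positive, so the zero-mode coupling obeys
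$N\,d\log\lambda^2/dt\geq4\lambda^2-wA$. Hence
$$
\lambda^{-2}(\mu_0)\geq\frac{E_g(T)}{5.1^2}+\frac4N\int_0^TE_g\ ,\qquad
E_g(t)=\exp\left(-\int_0^t\frac{wA}N\right)\ .
$$
From (\ref{gauge}), $N\,d\log g_2^2/dt\leq4wg_2^2$, so that
$E_g\leq[g_2^2(\mu_0)/g_2^2]^{3/4}$. Since $A\leq3.7g_2^2$ and $g_2\leq1$ below
$M_U$, we get $AE_g\leq1.9$, and so $E_g(t)\geq1-(1.9/N)\int_0^tw$. This gives
$E_g(T)\geq0.26$ and $\int_0^TE_g\geq4.03$. The largest one-loop coupling in this
class of models thus satisfies
\begin{equation}
\label{bracket}
1.85\leq\lambda_{\max}(\mu_0)\leq2.17\ ,\qquad
320\ \mathrm{GeV}\lesssim\lambda_{\max}v\lesssim380\ \mathrm{GeV}\ .
\end{equation}

A last point concerns the number $\delta$ of extra dimensions. For flat
profiles the bound of Ref.~\cite{dq} does not depend on it, because a lower
$M_U$ is compensated by a faster running. The optimal bound (\ref{main})
depends on the geometry essentially through $\Lambda/\mu_0$ alone, so the
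compensation disappears. For $\delta=2$, where $M_U\simeq6M_c$, the first entry
of (\ref{numbers}) applies. For warped models $\Lambda$ is the local cutoff on
the brane which carries the coupling. Within its assumptions,
Eq.~(\ref{main}) then shows that no choice of bulk profiles improves on the
4D running of the Yukawa sector used in Ref.~\cite{bcn}.

The limits of these results should be kept in mind. The two-loop statement
concerns the Yukawa sector. Gauge loops are included at one loop only, and
we have not located the optimum inside (\ref{bracket}). Masses above
(\ref{result}) are known to be possible with a lower cutoff~\cite{tw,fat}, or
with the $D$-terms of a new gauge group, which give up to
$350$ GeV~\cite{bdkt1}. Finally, the values of $M_c$ and $\mu_0$ were chosen
for comparison with Ref.~\cite{dq}, and we have not confronted them with
present collider or precision data. Raising both by a common factor changes
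$\lambda(\mu_0)$ only through the slow running of the inputs.

In summary, we have derived a perturbativity bound on the singlet coupling
which holds for arbitrary KK towers and is saturated, through two loops, by
localized fields. At a given cutoff it is the gauge KK modes, and not the
chiral ones, which allow a larger coupling. With two boundary kinetic terms
the five-dimensional unifying model, for which the limit was
$M_H\lesssim165$ GeV, reaches $320$ GeV at tree level, above the 4D value for
the same cutoff. In terms of the measured Higgs mass, the right-hand side of
(\ref{tree4}) exceeds $(125\ \mathrm{GeV})^2$ up to $\tan\beta\simeq7$ for
$\lambda=1.85$, compared with $\tan\beta\simeq2.6$ for $\lambda\simeq0.9$.

\end{document}
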